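\documentclass[reprint,amsmath,amssymb,pre]{revtex4-1}
\usepackage{bm}

\newcommand{\Nw}{N_{\mathrm{w}}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Transport Coefficients at Optimal Cost from Branched Equilibrium Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a method that evaluates a transport coefficient, the curvature of a current large deviation function, without applying any bias. Replicas of the equilibrium dynamics are launched forward and backward in time from a common configuration, and the two sets are averaged separately before being multiplied. For currents with a $t^{-\alpha}$ memory, measured through fourth moments, we prove that an error $\epsilon$ is reached in a simulated time of order $\epsilon^{-2}$ when $\alpha>2$ and $\epsilon^{-\alpha/(\alpha-1)}$ when $1<\alpha<2$. No algorithm that runs, copies and selects trajectories can improve these rates in the worst case. By comparison, we prove that every analysis of the current along unbranched trajectories, including the Green-Kubo method, requires a time of order $\epsilon^{-2-1/(\alpha-1)}$, and that the cloning estimator at a single bias requires at least $\epsilon^{-3}$. For $\alpha>2$ the method can be made exactly unbiased with finite variance and finite mean cost. For exponentially mixing dynamics, the same is true for every cumulant of the current.
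\end{abstract}

\maketitle

Viscosities, conductivities and friction coefficients are among the most expensive quantities routinely extracted from molecular simulation. The Green-Kubo and Einstein-Helfand formulas \cite{green,kubo,helfand} require only equilibrium trajectories. Their weakness is that the integral of a correlation function must be cut off, and a later cutoff lowers the systematic error while raising the statistical one \cite{jones,blassel}. Gao and Limmer proposed an equally general alternative \cite{gao17}. They estimate the large deviation function of the current, $\psi(\lambda)$, with the cloning algorithm \cite{giardina} and read the transport coefficient from its curvature. They reported smaller statistical errors than in Green-Kubo calculations and argued that the advantage grows rapidly with the bias $\lambda$. A finite bias carries its own systematic error, however, so that comparison does not determine the cost of reaching a given total error. Here we determine the smallest possible order of that cost, up to a logarithmic factor in one marginal case, and construct a method that attains it. The method keeps the copying of trajectories used in cloning and dispenses with the bias.

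The best general guarantee we know of is due to Mourrat \cite{mourrat}. If the correlation function decays as $t^{-\alpha}$, an extrapolated Einstein-Helfand estimator reaches an error $\epsilon$ in a simulated time of order $\epsilon^{-2-1/(\alpha-1)}$. For exponential decay the time is of order $\epsilon^{-2}\ln(1/\epsilon)$. Much recent work, surveyed in Ref.~\cite{blassel}, reduces the variance by using the structure of the equations of motion. Examples are control variates built from the generator \cite{pavliotis}, dynamical reweighting \cite{gastaldello}, and couplings of perturbed and unperturbed trajectories \cite{monmarche,darshan}. Douc, Jacob, Lee and Vats obtained unbiased estimates of asymptotic variances at the Monte Carlo cost $\epsilon^{-2}$, provided that two copies of the process can be made to meet exactly and sufficiently quickly \cite{douc}. The method developed here needs no such construction. It treats the integrator as a black box, and it applies to every integrable power law tail.

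We build on several existing ideas. In lattice gauge theory, L\"uscher and Weisz \cite{luscher} and Meyer \cite{meyer} reduced the noise in a correlation function by averaging its factors separately at a fixed intermediate field. For a dynamics, the corresponding conditional average is the isoconfigurational average of glass physics \cite{widmer}. Mourrat observed that splitting the Green-Kubo integral into scales, and each correlation at its midpoint, leaves long time terms that need very few samples \cite{mourrat}. He evaluated those terms by solving resolvent equations, which is not practical in the phase space of a molecular system. We evaluate them by simulation, distributing the effort as in multilevel Monte Carlo \cite{giles} and its unbiased variant \cite{rhee}. What is new is the resulting estimator, the bound on its cost, and the lower bounds showing that this cost is optimal and cannot be reached without branching.

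Section~\ref{Sec:Theory} defines the class of systems and the cost of a calculation, and derives the estimator. Section~\ref{Sec:Results} verifies the assumptions for three kinds of model, bounds the systematic and statistical errors, proves the lower bounds, and treats higher cumulants. Section~\ref{Sec:Conc} discusses the scope of the results, all of which are analytical.

\section{Theory and Methodology}
\label{Sec:Theory}

Let $c_t$ be a stationary Markov process with equilibrium distribution $\rho$. Let $X_{u,v}$ be a current integrated from time $u$ to time $v$, and write $X_t=X_{0,t}$. The main example is $X_t=\int_0^t j(c_u)\,du$. We also admit currents with jumps or a white noise part, as in lattice models and Brownian dynamics. We require only that, given the history up to time $u$, the later path $(c_{u+t},X_{u,u+t})$ is distributed as a fresh path started from $c_u$. Equilibrium averages are written $\av{\cdots}$, averages over paths started from $c$ are written $\av{\cdots}_c$, and $\|f\|_p=\av{|f|^p}^{1/p}$.

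We assume microscopic reversibility. This means that there is an involution $\theta$ preserving $\rho$, usually the reversal of velocities, and a sign $\varsigma=\pm1$, such that in equilibrium
\begin{equation}
\label{Eq:Rev}
(\theta c_{-t},\,\varsigma X_{-t,0})_{t\ge0}\ \overset{\mathrm{law}}{=}\ (c_t,\,X_t)_{t\ge0}\,.
\end{equation}
For Langevin dynamics, $\varsigma=1$ for the stress and $\varsigma=-1$ for the heat flux. Up to factors of volume and temperature, the transport coefficient is
\begin{equation}
\label{Eq:L}
L=\lim_{t\to\infty}\frac{V(t)}{2t}\,,\qquad V(t)=\av{X_t^2}\,.
\end{equation}
In the main example this is the Green-Kubo integral of $C(t)=\av{j(c_0)j(c_t)}$. It equals $\psi''(0)/2$, where $\psi(\lambda)=\lim_{t\to\infty}t^{-1}\ln\av{e^{-\lambda X_t}}$, whenever the limit and the derivatives commute.

The memory of the system is described by the mean current $j_t(c)$ at a time $t$ after release from $c$, defined by $\av{X_t}_c=\int_0^t j_u(c)\,du$. Fix an exponent $\alpha>1$, a time $\tau$, and a constant $D$ with the units of $L$. We say that a system belongs to the class $\Ca$ if, for all $t\ge\tau$,
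\begin{align}
\|X_t\|_4^2&\le Dt\,,\label{Eq:A1}\\
\|j_{t/2}\|_4^2&\le (D/\tau)\,(\tau/t)^{\alpha}\,.\label{Eq:A2}
\end{align}
From now on we use units in which $D=\tau=1$. The error $\epsilon$ of an estimate is its root mean square deviation from $L$, which includes both systematic and statistical contributions. Its cost $T$ is the total length of all the trajectories integrated. As in Ref.~\cite{mourrat}, we neglect time step errors and take independent equilibrium configurations as given. The second convention is relaxed in Sec.~\ref{Sec:Stat}.

\subsection{Transport coefficients from conditional averages}

Given $c_0=c$, the past and the future are independent. By Eq.~\ref{Eq:Rev}, the past can be generated by running the dynamics forward from $\theta c$. Therefore, for $0\le u\le v$ and $0\le u'\le v'$,
\begin{equation}
\label{Eq:Split}
\av{X_{-v,-u}X_{u',v'}}=\varsigma\int\rho(dc)\,\av{X_{u,v}}_{\theta c}\,\av{X_{u',v'}}_c\,.
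\end{equation}
In the main example this gives $C(t)=\varsigma\av{j_{t/2}(\theta c)j_{t/2}(c)}$, so that $|C(t)|\le t^{-\alpha}$ for $t\ge1$. In general, Eqs.~\ref{Eq:A2} and \ref{Eq:Split} bound the correlation of two unit increments of $X$ separated by a gap $g\ge1$ by $g^{-\alpha}$. This is summable, so the limit in Eq.~\ref{Eq:L} exists.

We start from the extrapolated Einstein-Helfand approximation \cite{mourrat},
\begin{equation}
\label{Eq:Ls}
L(s)=\frac{V(2s)-V(s)}{2s}\,,
\end{equation}
which tends to $L$ as $s\to\infty$. We want to write its change under a doubling of $s$ as a correlation between two distant time windows. For $t_1\le t_2\le t_3\le t_4$, stationarity gives
\begin{align}
2\av{X_{t_1,t_2}X_{t_3,t_4}}={}&V(t_4-t_1)+V(t_3-t_2)\nonumber\\
&-V(t_3-t_1)-V(t_4-t_2)\,.
\end{align}
With the abbreviation $A^-=X_{-3s/2,-s/2}$, two cases of this identity are
\begin{align*}
2\av{A^-X_{s/2,3s/2}}&=V(3s)+V(s)-2V(2s)\,,\\
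2\av{A^-X_{3s/2,5s/2}}&=V(4s)+V(2s)-2V(3s)\,.
\end{align*}
Adding half of the second line to the first eliminates $V(3s)$ and leaves $V(s)-\frac32V(2s)+\frac12V(4s)$, which equals $2s[L(2s)-L(s)]$. We therefore define
\begin{equation}
\label{Eq:AB}
A=X_{s/2,3s/2}\,,\quad B=X_{s/2,3s/2}+\tfrac12X_{3s/2,5s/2}\,,
\end{equation}
and obtain from Eq.~\ref{Eq:Split}
\begin{equation}
\label{Eq:Delta}
\Delta(s)\equiv L(2s)-L(s)=\frac{\varsigma}{s}\int\rho(dc)\,\av{A}_{\theta c}\,\av{B}_c\,.
\end{equation}
Summing over the scales $s=2^k$ gives the exact series
\begin{equation}
\label{Eq:Series}
L=L(1)+\sum_{k=0}^{\infty}\Delta(2^k)\,.
\end{equation}
Both windows in Eq.~\ref{Eq:AB} open only at time $s/2$, so both conditional averages in Eq.~\ref{Eq:Delta} benefit from the decay of $j_t$.

\subsection{Calculation of conditional averages}

The first term of Eq.~\ref{Eq:Series} is sampled from an ordinary equilibrium trajectory of length 2, through
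\begin{equation}
Y_{-1}=\tfrac12\left(X_2^2-X_1^2\right).
\end{equation}
A sample of the term with $s=2^k$, which we call level $k$, is generated in three steps. First, a configuration $c$, the root, is drawn from $\rho$. Second, $M$ replicas are integrated from $\theta c$ for a time $3s/2$, and $M$ more from $c$ for a time $5s/2$, all with independent noise. Third, $A$ is averaged over the first set to give $\bar A$, and $B$ over the second set to give $\bar B$. The sample is
\begin{equation}
\label{Eq:Y}
Y_k=\frac{\varsigma}{s}\,\bar A\,\bar B\,,\qquad M=\lceil s^{\alpha-1}\rceil\,.
\end{equation}
The two sets are independent given $c$, so $\av{Y_k}=\Delta(2^k)$ for any $M$. The product contains $M^2$ pairings of a past with a future, although only $2M$ trajectories were integrated.

With $R_k$ independent samples $Y_k^{(i)}$ at each level below $n$, our estimate of the transport coefficient is
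\begin{equation}
\label{Eq:Est}
\hat L=\sum_{k=-1}^{n-1}\frac{1}{R_k}\sum_{i=1}^{R_k}Y_k^{(i)}\,.
\end{equation}
The replicas carry no weights and do not communicate while they run. The numbers $n$ and $R_k$ are fixed by the error analysis below.

\section{Results and Discussion}
\label{Sec:Results}

Table~\ref{Tab:Cost} collects the costs derived in this section. Each entry refers to the worst case over $\Ca$ as $\epsilon\to0$, and omits a constant that depends only on $\alpha$.

\begin{table*}
\caption{Simulated time needed to guarantee a root mean square error $\epsilon$ throughout the class $\Ca$. The upper bound in the second row is that of Ref.~\cite{mourrat}.}
\label{Tab:Cost}
\centering
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{llcccc}\hline
\textbf{Method}&\textbf{Bound}&$\alpha=3/2$&$\alpha=2$&$\alpha=5/2$&general $\alpha\ne2$\\ \hline
cloning at a single bias&lower&$\epsilon^{-3}$&$\epsilon^{-3}$&$\epsilon^{-3}$&$\epsilon^{-\max\{3,\,\alpha/(\alpha-1)\}}$\\
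best unbranched algorithm&upper and lower&$\epsilon^{-4}$&$\epsilon^{-3}$&$\epsilon^{-8/3}$&$\epsilon^{-2-1/(\alpha-1)}$\\
replica estimator, Eq.~\ref{Eq:Est}&upper&$\epsilon^{-3}$&$\epsilon^{-2}\ln^2(1/\epsilon)$&$\epsilon^{-2}$&$\epsilon^{-\max\{2,\,\alpha/(\alpha-1)\}}$\\
any sampling algorithm&lower&$\epsilon^{-3}$&$\epsilon^{-2}$&$\epsilon^{-2}$&$\epsilon^{-\max\{2,\,\alpha/(\alpha-1)\}}$\\ \hline
\end{tabular}
\end{table*}

\subsection{Validation of assumptions: three kinds of model}
\label{Sec:Valid}

It is usually enough to check Eq.~\ref{Eq:A2}. The inequality of Peligrad, Utev and Wu for stationary sequences \cite{puw}, applied to the unit increments of $X$, states that for integer $t$
\begin{equation}
\|X_t\|_4\le \mathrm{const}\,\sqrt t\,\Big[\|X_1\|_4+\sum_{l=1}^{t}\frac{\|\av{X_l}_c\|_4}{l^{3/2}}\Big].
\end{equation}
Under Eq.~\ref{Eq:A2} the numerator is at most $\|X_1\|_4+\int_1^l(2u)^{-\alpha/2}du$, so the series converges for every $\alpha>1$. If $\sup_{t\le1}\|X_t\|_4$ is finite, as it is in the examples below, Eq.~\ref{Eq:A1} follows after enlarging $D$.

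The first example is Langevin dynamics with a smooth potential in a periodic box. Write $P_tf(c)=\av{f(c_t)}_c$. Hypocoercivity \cite{dms,blassel} provides constants $K,\omega>0$ such that
\begin{equation}
\label{Eq:Gap}
\|P_tf-\av f\|_2\le Ke^{-\omega t}\|f\|_2\,.
\end{equation}
The same operator has norm at most 2 on bounded functions, so Riesz-Thorin interpolation gives
\begin{equation}
\label{Eq:Gap4}
\|P_tf-\av f\|_4\le\sqrt{2K}\,e^{-\omega t/2}\|f\|_4\,.
\end{equation}
Any current $j$ with zero mean, definite parity and a finite fourth moment therefore belongs to $\Ca$ for every $\alpha$ and $\tau$, once $D$ is large enough. This covers the shear stress and the heat flux.

The second example is the Gaussian mode coupling model of a hydrodynamic tail. Take two independent velocity fields $u$ and $v$ on a periodic cubic lattice of $N$ sites in $d\ge3$ dimensions. Each nonzero Fourier mode is an Ornstein-Uhlenbeck process with unit variance and rate $\nu\mathbf k^2$, and the convective stress is $j=N^{-1/2}\sum_{\mathbf k\ne0}u_{\mathbf k}v_{-\mathbf k}$. Then $j_t$ is the same sum with weights $e^{-2\nu\mathbf k^2t}$. A quadratic form $f$ in Gaussian variables obeys $\|f\|_4\le3\|f\|_2$ \cite{janson}, so
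\begin{equation}
\|j_{t/2}\|_4^2\le\frac9N\sum_{\mathbf k\ne0}e^{-2\nu\mathbf k^2t}\le\mathrm{const}\;t^{-d/2}\,.
\end{equation}
Thus $\alpha=d/2$, with constants that do not depend on the size of the system.

The third example is a tracer in a disordered medium. A particle crosses each edge of $\mathbb Z^d$, $d\ge2$, at a rate attached to that edge. The rates are independent and identically distributed in a compact subset of $(0,\infty)$. Here $c_t$ is the medium seen from the particle, $X_t$ is one component of the displacement, $\theta$ is the identity, $\varsigma=-1$, and $L$ is the effective diffusivity. Gloria, Neukamm and Otto proved that $\|j_t\|_p\le\mathrm{const}\,(1+t)^{-d/4-1/2}$ for every finite $p$ \cite{gno}. Hence $\alpha=1+d/2$.

\subsection{Analysis of systematic error: truncation of the series}

Equation~\ref{Eq:A2} gives $\|j_t\|_4\le s^{-\alpha/2}$ for all $t\ge s/2$. Integrating over the windows in Eq.~\ref{Eq:AB}, we find
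\begin{equation}
\label{Eq:Means}
\|\av A_c\|_4\le s^{1-\alpha/2},\qquad\|\av B_c\|_4\le\tfrac32s^{1-\alpha/2}.
\end{equation}
Because $\theta$ preserves $\rho$, the Cauchy-Schwarz inequality applied to Eq.~\ref{Eq:Delta} yields $|\Delta(s)|\le\frac32s^{1-\alpha}$. The only systematic error in Eq.~\ref{Eq:Est} is the omission of the levels $k\ge n$, so
\begin{equation}
\label{Eq:Bias}
|\av{\hat L}-L|\le\frac32\,\frac{2^{-n(\alpha-1)}}{1-2^{1-\alpha}}\,.
\end{equation}
Given $\epsilon\le1/2$, we take the smallest $n$ for which the right side is at most $\epsilon/\sqrt2$. The longest time scale in the calculation is then
\begin{equation}
\label{Eq:n}
2^n=O\big(\epsilon^{-1/(\alpha-1)}\big)\,.
\end{equation}

One could instead sample $L(2^n)$ directly from Eq.~\ref{Eq:Ls}. By Eq.~\ref{Eq:A1} each sample has a second moment of at most $9/4$, so of order $\epsilon^{-2}$ trajectories of length $2^{n+1}$ suffice. This is the cost $\epsilon^{-2-1/(\alpha-1)}$ of Ref.~\cite{mourrat}. Our estimator has exactly the same systematic error, and its whole advantage is statistical.

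\subsection{Analysis of statistical error: cost at fixed accuracy}
\label{Sec:Stat}

At a fixed root, the mean square of $\bar A$ is at most $\av A_{\theta c}^2+\av{A^2}_{\theta c}/M$. By Jensen's inequality and Eqs.~\ref{Eq:A1} and \ref{Eq:Means}, this function of $c$ has a 2-norm of at most
\begin{equation}
\|\av A_c\|_4^2+\frac{\|A\|_4^2}{M}\le s^{2-\alpha}+\frac sM\,.
\end{equation}
The corresponding bound for $\bar B$ is larger by a factor $9/4$. Since $\bar A$ and $\bar B$ are independent at a fixed root, the Cauchy-Schwarz inequality over $c$ gives
\begin{equation}
\label{Eq:Var}
\av{Y_k^2}\le\frac94\left(s^{1-\alpha}+\frac1M\right)^2.
\end{equation}
The contribution of the dynamical noise falls as $M^{-2}$, while the cost of a sample, $4Ms$, grows only as $M$. It therefore pays to add replicas until the two terms balance, which is the choice made in Eq.~\ref{Eq:Y}. With that choice, the second moment and the cost of a sample at level $k\ge0$ are bounded by
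\begin{equation}
\label{Eq:vw}
v_k=9\cdot2^{-2k(\alpha-1)}\,,\qquad w_k=8\cdot2^{k\alpha}\,.
\end{equation}
For $Y_{-1}$ the corresponding bounds are $v_{-1}=9/4$ and $w_{-1}=2$.

We use the multilevel allocation \cite{giles},
\begin{equation}
R_k=\left\lceil\frac{2S}{\epsilon^2}\sqrt{\frac{v_k}{w_k}}\,\right\rceil,\qquad S=\sum_{k=-1}^{n-1}\sqrt{v_kw_k}\,.
\end{equation}
The variance of $\hat L$ is then at most $\sum_kv_k/R_k\le\epsilon^2/2$. Together with Eq.~\ref{Eq:Bias}, this makes the total error at most $\epsilon$. The cost obeys
\begin{equation}
T\le\sum_kR_kw_k\le\frac{2S^2}{\epsilon^2}+\sum_kw_k\,.
\end{equation}
By Eq.~\ref{Eq:n}, the last sum is $O(\epsilon^{-\alpha/(\alpha-1)})$, which is $O(\epsilon^{-2})$ when $\alpha\ge2$. Since $v_kw_k=72\cdot2^{k(2-\alpha)}$, the quantity $S^2$ is bounded for $\alpha>2$, is $O(n^2)$ for $\alpha=2$, and is $O(\epsilon^{-(2-\alpha)/(\alpha-1)})$ for $\alpha<2$. This proves our main result. \emph{For every system in $\Ca$, the estimator in Eq.~\ref{Eq:Est} has an error of at most $\epsilon$ at a cost}
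\begin{equation}
\label{Eq:Main}
T\le K_\alpha\times\begin{cases}
\epsilon^{-2}\,,&\alpha>2\,,\\
\epsilon^{-2}\ln^2(1/\epsilon)\,,&\alpha=2\,,\\
\epsilon^{-\alpha/(\alpha-1)}\,,&1<\alpha<2\,,
\end{cases}
\end{equation}
\emph{where $K_\alpha$ depends only on $\alpha$.} For $\alpha<2$ this saves a full factor $1/\epsilon$ over the direct estimate. For $\alpha>2$ a transport coefficient converges at the same rate as a static average.

When $\alpha>2$, the truncation can be removed by choosing the level at random \cite{rhee}. Draw $k\ge0$ with probability $p_k=(1-q)q^k$, where $q=2^{1-3\alpha/2}$, and form
\begin{equation}
\label{Eq:Unb}
\tilde L=Y_{-1}+Y_k/p_k
\end{equation}
from independent samples. The variance of $\tilde L$ is at most $v_{-1}+\sum_{k\ge0}v_k/p_k$, and its mean cost is at most $w_{-1}+\sum_{k\ge0}p_kw_k$. Both series are geometric with ratio $2^{1-\alpha/2}<1$. In particular $\tilde L$ is integrable, and Eq.~\ref{Eq:Series} gives $\av{\tilde L}=L$ exactly. Summing the series,
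\begin{align}
\mathrm{Var}\,\tilde L&\le\frac94+\frac{9}{(1-q)(1-2^{1-\alpha/2})}\,,\nonumber\\
\av T&\le2+\frac{8(1-q)}{1-2^{1-\alpha/2}}\,.
\end{align}
At $\alpha=4$, for instance, the variance is below $21D^2$ and the mean cost is below $18\tau$. Independent copies of $\tilde L$ obey the central limit theorem, so their standard error measures the entire error and there is no plateau to locate. For the Langevin systems of Sec.~\ref{Sec:Valid}, this holds for any choice of $\tau$ and of $\alpha>2$.

Equation~\ref{Eq:Main} also sharpens a result in stochastic homogenization. For the disordered medium of Sec.~\ref{Sec:Valid}, Ref.~\cite{mourrat} computes the effective diffusivity from one sample of the medium in $O(\epsilon^{-2}\ln(1/\epsilon))$ operations, and shows that order $\epsilon^{-2}$ is necessary. In our method, each replica can be generated from a Poisson number of attempted jumps, drawn in advance with a mean proportional to its duration. The roots can then be placed so far apart that the edges within reach of different roots are disjoint, and hence independent. For $d\ge3$ we have $\alpha>2$. Counting a random number or a memory access as one operation, $O(\epsilon^{-2})$ operations therefore suffice on average, which removes the logarithm.

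Two of our assumptions can be weakened. The first is the free supply of independent roots. Each root is followed by at least two units of simulated time, so charging $t_{\mathrm{eq}}$ per root multiplies the cost by at most $1+t_{\mathrm{eq}}/2$. The roots may also be successive states of a stationary Markov chain that contracts the 2-norm of mean zero functions by a factor $\zeta<1$. Two samples $l$ steps apart then have a correlation coefficient of at most $\zeta^l$. The mean of $\hat L$ is unchanged, and its variance grows by at most a factor $(1+\zeta)/(1-\zeta)$.

The second is the use of a fourth moment in Eq.~\ref{Eq:A2}. Suppose that Eq.~\ref{Eq:A2} holds only in the 2-norm. In the main example, when $\theta$ is the identity, this is simply the statement $C(t)\le t^{-\alpha}$. Suppose also that Eq.~\ref{Eq:A1} holds in the $p$-norm for some $p>4$. Equation~\ref{Eq:Bias} is unaffected, and H\"older interpolation gives
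\begin{equation}
\|\av A_c\|_4^2\le s^{1-\vartheta(\alpha-1)}\,,\qquad\vartheta=\frac{p-4}{2(p-2)}\,,
\end{equation}
with an extra factor $9/4$ for $B$. Taking $M=\lceil s^{\vartheta(\alpha-1)}\rceil$ makes $v_kw_k$ of order $s^{1-\vartheta(\alpha-1)}$. The same allocation then has a cost $O(\epsilon^{-2}+\epsilon^{-2+\vartheta-1/(\alpha-1)})$, with an additional $\ln^2(1/\epsilon)$ when the two exponents coincide. This is still smaller than the cost of the direct estimate by a power of $\epsilon$.

\subsection{Analysis of optimality: a hidden slow mode}
\label{Sec:Lower}

To show that Eq.~\ref{Eq:Main} cannot be improved, we must specify the competition. A \emph{sampling algorithm} may draw equilibrium configurations, store and copy them, and apply $\theta$, all free of charge. In each of finitely many steps it selects a stored configuration, integrates it for a chosen time, records the path of the current, and stores the end point. Its choices and its final estimate may depend in any way on the record and on private random numbers. It knows the class $\Ca$, and it learns about the particular system only through the record. Cloning, splitting methods driven by the current, and Eq.~\ref{Eq:Est} are all of this kind. We call the algorithm \emph{unbranched} if it never copies or reverses a configuration, so that it only starts, extends and abandons equilibrium trajectories. This includes the Green-Kubo, Einstein-Helfand and cepstral \cite{ercole} estimators, with any rule for choosing their parameters.

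We use the two point method of minimax statistics \cite{tsybakov}. Suppose that an algorithm of cost $T$ has an error of at most $\epsilon$ on two systems whose transport coefficients differ by $8\epsilon$. By Chebyshev's inequality, picking the value nearer to the estimate identifies the system with probability at least $15/16$. The two distributions of the record then differ by at least $7/8$ in total variation. By Pinsker's inequality, their relative entropy satisfies
\begin{equation}
\label{Eq:H}
H\ge1\,.
\end{equation}
If $T$ bounds only the mean cost, we stop the algorithm at $16T$. The total variation is then at least $3/4$, which still implies Eq.~\ref{Eq:H}, so the bounds below lose only a factor 16.

Our test systems consist of a weak, slow mode buried in fast noise. Let $\sigma_t=\pm1$ flip at a rate $1/(2s)$, with $s\ge1$, and let
\begin{equation}
\label{Eq:Model}
dX_t=a\sigma_t\,dt+\tfrac12dW_t\,,\qquad L=\tfrac18+a^2s\,,
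\end{equation}
where $W_t$ is an independent Wiener process and $a\ge0$. Equation~\ref{Eq:Rev} holds with $\theta$ the identity and $\varsigma=1$. The system belongs to $\Ca$ whenever
\begin{equation}
\label{Eq:beta}
a^2\le\beta s^{-\alpha}\,,\qquad\beta=\min\{1/32,\,(e/\alpha)^\alpha\}\,.
\end{equation}
Indeed, $\|j_{t/2}\|_4^2=a^2e^{-t/s}$, and the inequality $e^{-x}\le[\alpha/(ex)]^\alpha$ gives Eq.~\ref{Eq:A2}. For ordered times, the four point function of $\sigma$ is $e^{-(t_2-t_1+t_4-t_3)/s}$, so the fourth moment of $\int_0^t\sigma_u\,du$ is at most $12s^2t^2$. Since $a^2s\le1/32$,
\begin{equation}
\|X_t\|_4\le\left(\frac{3^{1/4}}{2}+\frac{12^{1/4}}{\sqrt{32}}\right)\sqrt t<\sqrt t\,,
\end{equation}
which is Eq.~\ref{Eq:A1}. In what follows we take $\epsilon\le\beta/8$.

Consider two such systems with the same $s$ and amplitudes $a$ and $a'$. We reveal the path of $\sigma$ to the algorithm, which can only increase $H$. The dynamics of $\sigma$ does not depend on the amplitude. By Girsanov's formula, a step of duration $\delta t$ therefore contributes $2(a-a')^2\delta t$ to the relative entropy, whichever configuration it starts from. The chain rule for relative entropy then gives, for every adaptive strategy,
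\begin{equation}
\label{Eq:Hgen}
H\le2(a-a')^2\,T\,.
\end{equation}
First take $s=1$, $a^2=\beta$ and $a'^2=\beta-8\epsilon$. Then $a-a'\le8\epsilon/\sqrt\beta$, and Eq.~\ref{Eq:H} requires $T\ge\beta/(128\epsilon^2)$. Next take
\begin{equation}
\label{Eq:Pair}
s=s_\epsilon\equiv\left(\frac{\beta}{8\epsilon}\right)^{1/(\alpha-1)},\quad a^2=\frac{8\epsilon}{s_\epsilon}\,,\quad a'=0\,,
\end{equation}
which saturates Eq.~\ref{Eq:beta}. Now Eq.~\ref{Eq:H} requires $T\ge s_\epsilon/(16\epsilon)$. Hence \emph{every sampling algorithm with an error of at most $\epsilon$ throughout $\Ca$ has a cost}
\begin{equation}
\label{Eq:Lower}
T\ge\max\left\{\frac{\beta}{128\,\epsilon^2}\,,\ \frac{1}{16\,\epsilon}\left(\frac{\beta}{8\epsilon}\right)^{1/(\alpha-1)}\right\}.
\end{equation}
This matches Eq.~\ref{Eq:Main} up to a constant for every $\alpha\ne2$, and up to the logarithmic factor at $\alpha=2$. Because $\sigma$ was revealed, the bound also holds for algorithms that inspect the configurations.

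An unbranched algorithm that records only the current gathers information more slowly. Consider again the pair in Eq.~\ref{Eq:Pair}, and let $u\in[0,T]$ be the simulated time spent so far. For each trajectory $i$, let $m_i$ be the mean of its latest spin, conditioned on the record, in the system with amplitude $a$. A new trajectory starts with $m_i=0$. The choices of the algorithm depend only on the record and on its private random numbers, so the spins of different trajectories remain conditionally independent. Only the trajectory being integrated changes its value, which we call $m$. This value obeys the Wonham filter equation \cite{wonham,liptser},
\begin{equation}
dm=-\frac ms\,du+2a(1-m^2)\,d\tilde W\,.
\end{equation}
Here the recorded increments are $am\,du+\frac12d\tilde W$, and $\tilde W$ is a Wiener process with respect to the record. When the amplitude is zero the record has no drift, so $H=2a^2\av{\int_0^Tm^2du}$. It\^o's formula applied to $\sum_im_i^2$ gives
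\begin{equation}
0\le\Big\langle\sum_im_i^2\Big\rangle\le-\frac2s\Big\langle\int_0^Tm^2du\Big\rangle+4a^2T\,.
\end{equation}
It follows that $H\le4a^4sT=256\,\epsilon^2T/s_\epsilon$. By Eq.~\ref{Eq:H}, \emph{every unbranched algorithm with an error of at most $\epsilon$ throughout $\Ca$ has a cost}
\begin{equation}
\label{Eq:LowerU}
T\ge\frac{1}{256\,\epsilon^2}\left(\frac{\beta}{8\epsilon}\right)^{1/(\alpha-1)}.
\end{equation}

This exponent is familiar from the estimation of the spectral density of a single time series \cite{samarov}. Equation~\ref{Eq:LowerU} shows that it persists for reversible systems in $\Ca$, even with free restarts and adaptive stopping. The gain in Eq.~\ref{Eq:Main} is therefore due to branching, and no reanalysis of ordinary current time series can reproduce it. Physically, a single trajectory watches one fluctuation of the slow mode for only a time $s$, which is too short to resolve it against the noise. Replicas allow the same fluctuation to be watched $M$ times.

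\subsection{Comparison with cloning: the price of a finite bias}

The same test systems limit the estimator of Ref.~\cite{gao17}. There, $\Nw$ walkers are integrated in cycles of length $\delta t$ up to a time $t_N$, at a cost $T=\Nw t_N$. If walker $i$ accumulates a current $\xi_i$ during a cycle, the estimate is
\begin{equation}
\label{Eq:Clone}
\hat L_\lambda=\frac{1}{\lambda^2t_N}\sum_{\mathrm{cycles}}\ln\frac1{\Nw}\sum_{i=1}^{\Nw}e^{-\lambda\xi_i}\,.
\end{equation}
We assume that the walkers start in equilibrium. We also assume that after each cycle the mean number of copies of a walker is proportional to $e^{-\lambda\xi_i}$, as in multinomial or systematic resampling. The parameters $\lambda$, $\Nw$, $\delta t$ and $t_N$ may depend on $\epsilon$ and $\alpha$ in any way.

For the statistical error, take $a=0$ in Eq.~\ref{Eq:Model}. The $\xi_i$ are then independent Gaussians of variance $\delta t/4$, in every cycle and whatever the resampling. Each logarithm in Eq.~\ref{Eq:Clone} equals $-\lambda\bar\xi$, where $\bar\xi$ is the mean over walkers, plus a function of the differences $\xi_i-\bar\xi$. These differences are independent of $\bar\xi$, so
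\begin{equation}
\label{Eq:CloneVar}
\mathrm{Var}\,\hat L_\lambda\ge\frac{1}{4\lambda^2T}\,.
\end{equation}
Although $\psi$ is exactly parabolic for this system, the statistical efficiency grows at most as $\lambda^2$. The growth as $\lambda^4$ proposed in Ref.~\cite{gao17} therefore does not hold in general.

For the systematic error, take $s=1$ and $a^2=\beta$. The tilted generator is a symmetric $2\times2$ matrix with largest eigenvalue
\begin{equation}
\psi(\lambda)=\frac{\lambda^2}{8}+\frac{z-1}{2}\,,\qquad z=\sqrt{1+4\beta\lambda^2}\,,
\end{equation}
and its symmetry implies $\av{e^{-\lambda X_t}}\le e^{t\psi(\lambda)}$. The product of the mean weights over all cycles is an unbiased estimate of $\av{e^{-\lambda X_{t_N}}}$ \cite{delmoral}. Jensen's inequality thus gives $\av{\hat L_\lambda}\le\psi(\lambda)/\lambda^2$ for any population size, that is,
\begin{equation}
L-\av{\hat L_\lambda}\ge\beta y\,,\qquad y=\frac{z-1}{z+1}\,.
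\end{equation}
An error of at most $\epsilon$ requires $y\le\epsilon/\beta\le1/8$. Hence $\lambda^2=y/[\beta(1-y)^2]\le2\epsilon/\beta^2$. Inserting this into Eq.~\ref{Eq:CloneVar}, we find that \emph{the estimator in Eq.~\ref{Eq:Clone} has an error of at most $\epsilon$ throughout $\Ca$ only if}
\begin{equation}
T\ge\frac{\beta^2}{8\,\epsilon^3}\,.
\end{equation}
Neither of the two systems used here has a slow mode, so the obstruction is present even for rapidly decaying correlations. For every $\alpha>3/2$, this cost exceeds Eq.~\ref{Eq:Main} by a power of $1/\epsilon$. Variants that combine several values of $\lambda$ may do better than Eq.~\ref{Eq:Clone}, but they remain subject to Eq.~\ref{Eq:Lower}.

\subsection{Extension to nonlinear response: higher cumulants}

Higher cumulants of currents enter the theory of nonlinear response \cite{andrieux,gao19}, and they too can be computed without a bias. Let $X_t=\int_0^tj(c_u)\,du$, where $j$ has moments of all orders, and assume Eqs.~\ref{Eq:Rev} and \ref{Eq:Gap}. Fix $r\ge2$, and let $Q(\mathbf g)$ be the joint cumulant of $j$ at $r$ ordered times with successive gaps $\mathbf g=(g_1,\dots,g_{r-1})$. We show below that $Q$ is integrable. By dominated convergence, the $r$th cumulant of $X_t$ then grows at the rate
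\begin{equation}
\kappa_r=r!\int_{[0,\infty)^{r-1}}Q(\mathbf g)\,d\mathbf g\,,
\end{equation}
which equals $(-1)^r\psi^{(r)}(0)$ when the limit and the derivatives commute.

Let $g$ be the largest gap, and put the origin of time at its midpoint. For a subset $I$ of the $r$ times, let $F_I$ and $G_I$ be the products of $j$ over its negative and its positive times. The cumulant is a polynomial in the moments
\begin{equation}
\av{F_IG_I}=\av{F_I}\av{G_I}+\Gamma_I\,.
\end{equation}
The terms containing no $\Gamma_I$ add up to the joint cumulant of two independent groups of variables, which vanishes. Every remaining term is a product of bounded factors, at least one of which is a $\Gamma_I$.

By the Markov property, $\Gamma_I$ is the covariance over $c_0$ of the conditional means of $F_I$ and $G_I$. Each conditional mean is $P_{g/2}$ applied to a function of bounded 4-norm, evaluated at $\theta c_0$ for the past and at $c_0$ for the future. By Eq.~\ref{Eq:Gap4}, it lies within $O(e^{-\omega g/4})$ of its average in the 4-norm. Hence $Q=O(e^{-\omega g/2})$, which is integrable.

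To estimate $\Gamma_I$, we draw two independent roots $c$ and $c'$ and launch $M$ replicas in each direction of time from each. Denoting replica averages by bars, we form
\begin{equation}
\hat\Gamma_I=\tfrac12\left[\bar F_I(c)-\bar F_I(c')\right]\left[\bar G_I(c)-\bar G_I(c')\right].
\end{equation}
This has mean $\Gamma_I$, and the argument leading to Eq.~\ref{Eq:Var} gives $\av{\hat\Gamma_I^2}=O[(e^{-\omega g/2}+1/M)^2]$. We estimate the factors of each term from independent simulations, using a single equilibrium trajectory for each $\av{F_I}$ or $\av{G_I}$. The result is an unbiased estimate $\hat Q$ that obeys the same second moment bound and costs $O(Mg)$.

Finally, we draw $\mathbf g$ from the density $\pi(\mathbf g)\propto(1+g)^{-3r-2}$, set $M=\lceil(1+g)^{2r+1}\rceil$, and return $r!\,\hat Q/\pi(\mathbf g)$. The volume of gap vectors whose maximum lies in $dg$ is proportional to $g^{r-2}dg$. The second moment and the mean cost are therefore both bounded by a constant times
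\begin{equation}
\int_0^\infty(1+g)^{-r}g^{r-2}\,dg<\infty\,.
\end{equation}
Thus \emph{every $\kappa_r$ has an unbiased estimator with finite variance and finite mean cost}, and averaging independent copies reaches an error $\epsilon$ at a cost $O(\epsilon^{-2})$. The constant depends on $r$ and on the system.

\section{Conclusions}
\label{Sec:Conc}

We have determined how the cost of computing a transport coefficient from trajectories of a reversible stochastic dynamics must grow with the required accuracy. The optimal cost is of order $\epsilon^{-2}$ for memory that decays as a power faster than $t^{-2}$, and of order $\epsilon^{-\alpha/(\alpha-1)}$ for slower integrable tails. Both are attained by averaging pasts and futures separately around a common root. This supports the view of Gao and Limmer that copying trajectories can outperform the Green-Kubo method, and it shows that no statistical bias is needed to obtain the full advantage. For the $t^{-3/2}$ hydrodynamic tail, the cost falls from $\epsilon^{-4}$ to $\epsilon^{-3}$. For a $t^{-2}$ tail, the decay they observed for interfacial friction, it falls from $\epsilon^{-3}$ to $\epsilon^{-2}\ln^2(1/\epsilon)$. Whether a logarithm is necessary in this marginal case remains open.

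The lower bounds are worst case statements over a class that includes currents with a white noise part. They do not constrain methods that alter the equations of motion or exploit their explicit form. The upper bound requires stochastic dynamics, since replicas of a deterministic trajectory coincide. With a weak thermostat, the time $\tau$ over which replicas forget their root can be much longer than the decay time of $C(t)$. We have not performed simulations, and the accuracy at which the better scaling outweighs the prefactors for a given molecular model remains to be measured.

\end{document}
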